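\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Positive strongly Kreiss bounded operators on lattices]
{Sharp power growth of positive strongly Kreiss bounded operators on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq p\leq q\leq\infty$ and let $T$ be a positive strongly Kreiss
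bounded operator on a Banach lattice with an upper $p$-estimate and a lower
$q$-estimate. We prove that
\[
\norm{T^N}\leq C N^{\frac12\left(\frac1p-\frac1q\right)}
\bigl(\log(N+2)\bigr)^\kappa,
\qquad N\geq1.
\]
For $p$-convex and $q$-concave lattices we compute $\kappa$, and we show that
both exponents are optimal for all values of the parameters. This extends
Arnold's logarithmic bound on $L^p$ and settles the problem, raised in his
paper, of finding its optimal lattice form. We also show that, on every
infinite-dimensional Banach lattice, the best power of $N$ in a bound which is
polynomial in the strong Kreiss constant is determined by the two indices of
the lattice. The upper bound rests on a bootstrap for lattice-valued orbit
sums. The lower bounds come from two weakly coupled weighted shifts.
\end{abstract}

\maketitle


\section{Introduction}

A bounded operator $T$ on a complex Banach space is \emph{strongly Kreiss
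bounded} if, for some $K\geq1$,
\[
\norm{(\lambda I-T)^{-m}}\leq\frac{K}{(\abs\lambda-1)^m},
\qquad \abs\lambda>1,\quad m\geq1.
\]
The least such $K$ is written $C_{SK}(T)$. It is also the least $K$ such that
$\norm{e^{zT}}\leq Ke^{\abs z}$ for all $z\in\C$; see \cite{Nevanlinna} and
\cite[Section 1]{DLV}. For a positive operator on a Banach lattice we have
$\abs{e^{zT}x}\leq e^{\abs zT}\abs x$, and therefore
\begin{equation}\label{eqSK}
C_{SK}(T)=\sup_{t\geq0}\norm{P_t(T)},
\qquad\text{where } P_t(T):=e^{-t}e^{tT}.
\end{equation}

How fast the powers of such an operator can grow depends on the space. The
optimal general bound is $O(\sqrt N)$, by Lubich and Nevanlinna
\cite{LubichNevanlinna}. Cohen, Cuny, Eisner and Lin \cite{CCEL} obtained a
power of $\log N$ on Hilbert spaces. On $L^p$, $1<p<\infty$, Arnold and Cuny
\cite{ArnoldCuny} found the rate $N^{\abs{1/2-1/p}}$, up to a logarithmic
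factor. Deng, Lorist and Veraar \cite[Theorem 1.1]{DLV} then treated UMD
spaces. Their exponent is $\frac12(\frac1{q_0}-\frac1{q_1})$, where $q_0$ and
$q_1$ are the exponents of upper and lower Fourier decompositions of the space.

For positive operators, polynomial-logarithmic bounds were given in
\cite[Proposition 5.2]{ArnoldCuny} on $L^p$, and in \cite[Theorem 4.6]{DLV}
under convexity and concavity assumptions on a Banach lattice. The optimal
exponent was left open there, even on $L^p$. Arnold \cite[Theorem 1.1]{Arnold}
recently proved that every positive strongly Kreiss bounded operator on $L^p$,
$1<p<\infty$, satisfies
\begin{equation}\label{eqArnold}
\norm{T^N}\leq C\bigl(\log(N+1)\bigr)^\kappa
\end{equation}
with $C$ and $\kappa$ depending on $p$ and $C_{SK}(T)$. For AL- and AM-spaces
such a bound is in \cite{ArnoldCuny}. In \cite[Remark 4.1]{Arnold} he asked for
the optimal form of the argument in terms of lattice convexity and concavity.

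The purpose of this paper is to solve that problem. A Banach lattice $X$ is
\emph{$p$-convex}, respectively \emph{$q$-concave}, with constant $M$ if all
finite families in $X$ satisfy
\[
\Bigl\|\Bigl(\sum\abs{x_i}^p\Bigr)^{\frac1p}\Bigr\|
\leq M\Bigl(\sum\norm{x_i}^p\Bigr)^{\frac1p},
\quad\text{respectively}\quad
\Bigl(\sum\norm{x_i}^q\Bigr)^{\frac1q}
\leq M\Bigl\|\Bigl(\sum\abs{x_i}^q\Bigr)^{\frac1q}\Bigr\|,
\]
with maxima for infinite exponents. It has an \emph{upper $p$-estimate},
respectively a \emph{lower $q$-estimate}, if the inequality holds for pairwise
disjoint families. For $1\leq p\leq q\leq\infty$ we put
\[
\theta=\theta(p,q):=\frac12\Bigl(\frac1p-\frac1q\Bigr),
\qquad
\nu=\nu(p,q):=\mathbf 1_{\{p>1\}}+\mathbf 1_{\{q<\infty\}}.
\]
Thus $\nu=2$ away from the endpoints.

\begin{thm}\label{thmMain}
Let $1\leq p\leq q\leq\infty$ and let $X$ be a Banach lattice with an upper
$p$-estimate and a lower $q$-estimate. There is $M\geq1$, depending only on
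$p$, $q$ and the constants in these estimates, such that every positive
$T\in B(X)$ with $C_{SK}(T)\leq K$ satisfies
\begin{equation}\label{eqMain}
\norm{T^N}\leq CK^3N^{\theta}\bigl(\log(N+2)\bigr)^{\nu\log_2(KM)},
\qquad N\geq1,
\end{equation}
where $C$ is an absolute constant. If $X$ is $p$-convex and $q$-concave with
constant $M$, then \eqref{eqMain} holds with this value of $M$.
\end{thm}

For $X=L^p$ we have $\theta=0$ and $M=1$, and we recover \eqref{eqArnold} with
$\kappa=2\log_2K$. For $p=1$ and $q=\infty$ we recover the rate $\sqrt N$.
The dependence on $N$ in \eqref{eqMain} is exact in every case.

\begin{thm}\label{thmSharp}
Let $1\leq p\leq q\leq\infty$ and $K,M\geq1$. There exist a Banach lattice $X$,
which is $p$-convex and $q$-concave with constant $M$, a positive $T\in B(X)$
with $C_{SK}(T)\leq K$, and $c>0$ such that
\[
\norm{T^N}\geq cN^{\theta}\bigl(\log(N+2)\bigr)^{\nu\log_2(KM)},
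\qquad N\geq1.
\]
If $M=1<K$, one can take $X=\ell^p(\ell^q)$ or $X=\ell^q(\ell^p)$.
\end{thm}

The exponent $\theta$ is also the right one in each individual lattice. Let
$p_X$ be the supremum of the $p$ for which $X$ has an upper $p$-estimate, and
let $q_X$ be the infimum of the $q$ for which it has a lower $q$-estimate.
These are the \emph{indices} of $X$, and $p_X\leq q_X$ when $X$ is
infinite-dimensional. Set
\[
G_X(N,K):=\sup\bigl\{\norm{T^N}: T\in B(X)\text{ positive},\ C_{SK}(T)\leq K\bigr\}.
\]

\begin{thm}\label{thmIndices}
Let $X$ be an infinite-dimensional Banach lattice, and let
$\theta=\theta(p_X,q_X)$ and $\nu=\nu(p_X,q_X)$.
\begin{enumerate}[(i)]
\item The number $\theta$ is the infimum of those $\alpha$ for which there are
$C,d>0$ such that
\[
\norm{T^N}\leq C\,C_{SK}(T)^d\,N^\alpha
\]
for all $N\geq1$ and all positive strongly Kreiss bounded $T\in B(X)$.
\item For every $K>1$ there is $c>0$ such that, as $N\to\infty$,
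\[
cN^\theta(\log N)^{\nu\log_2K}\leq\sup_YG_Y(N,K)\leq N^{\theta+o(1)},
\]
where $Y$ runs over the closed sublattices of $X$.
\item Assume that $X$ has an upper $p_X$-estimate and a lower $q_X$-estimate.
Then there is $D\geq1$ such that, for every $K>D$, there are $c,C>0$ with
\[
cN^\theta(\log N)^{\nu\log_2(K/D)}\leq G_X(N,K)\leq
CN^\theta(\log N)^{\nu\log_2(KD)},
\qquad N\geq2.
\]
\end{enumerate}
\end{thm}

In particular \eqref{eqArnold} fails on the mixed-norm spaces $L^u(L^v)$ and on
the Lorentz spaces $L^{u,v}$ as soon as $u\neq v$. The exact polynomial
exponent there is $\frac12\abs{\frac1u-\frac1v}$; see Section \ref{secRemarks}.

The passage from scale $\sqrt N$ to scale $N$ in our upper bound goes back to
\cite{CCEL,ArnoldCuny}, and its combination with the Krivine calculus is the
idea of \cite{Arnold}. We keep the orbit sums inside the lattice norm, use
windows slightly longer than $\sqrt N$, and pair the orbits of $T$ and $T^*$
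over $\sqrt N$ terms only. Shifts with logarithmic weights appear in
\cite[Proposition 4.9]{CCEL}. The polynomial growth in our examples is produced
by coupling a shift on $\ell^p$ to a shift on $\ell^q$.


\section{Preliminary estimates}

For a finite family of positive elements of a Banach lattice and
$1\leq r\leq\infty$, write $[x_i]_r:=(\sum_ix_i^r)^{1/r}$, with
$[x_i]_\infty:=\max_ix_i$. We need two standard inequalities; see
\cite[Section 1.d]{LT}.

\begin{lemma}[Krivine calculus]\label{lemKrivine}
Let $x_i\in X_+$ and $y_i\in X^*_+$ be finite families, let $S\in B(X)$ be
positive and let $1\leq r\leq\infty$. Then
\[
[Sx_i]_r\leq S[x_i]_r
\qquad\text{and}\qquad
\sum_i\langle x_i,y_i\rangle\leq\bigl\langle[x_i]_r,[y_i]_{r'}\bigr\rangle.
\]
\end{lemma}

We also use the following facts from \cite[Sections 1.b, 1.d and 1.f]{LT}.
A lattice is $q$-concave (or $p$-convex) if and only if its dual is $q'$-convex
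(or $p'$-concave), with the same constant. Lower and upper estimates are dual
in the same way. For $1<p<\infty$, an upper $p$-estimate implies
\begin{equation}\label{eqMax}
\norm{[x_i]_\infty}\leq M_0\Bigl(\sum\norm{x_i}^p\Bigr)^{1/p}
\end{equation}
for arbitrary finite families in $X_+$, with $M_0$ controlled by the constant
of the estimate. Finally, a lattice with both an upper and a lower $p$-estimate
is lattice isomorphic to an $L^p$-space if $p<\infty$, and to an AM-space if
$p=\infty$, again with control of the constants.

The geometry of $X$ enters the upper bound only through the next lemma. It is
known, and is essentially due to Maurey (see \cite[Chapter 16]{DJT}). We give a
short proof.

\begin{lemma}\label{lemGeometry}
Let $X$ be as in Theorem \ref{thmMain}. There are $r\in[p,q]$ and $M\geq1$ such
that all finite families $x_i\in X_+$ and $y_i\in X_+^*$ satisfy
\begin{equation}\label{eqConvex}
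\norm{[x_i]_r}\leq M\Bigl(\sum\norm{x_i}^p\Bigr)^{1/p},
\qquad
\norm{[y_i]_{r'}}\leq M\Bigl(\sum\norm{y_i}^{q'}\Bigr)^{1/q'}.
\end{equation}
The constant $M$ can be chosen as stated in Theorem \ref{thmMain}.
\end{lemma}

\begin{proof}
If $X$ is $p$-convex and $q$-concave with constant $M$, take $r=p$ and use
$[y_i]_{p'}\leq[y_i]_{q'}$. By the facts above, this covers the case $p=q$.

Let $p<q$ and fix $r\in(p,q)$. For $p=1$ the first inequality is trivial. For
$p>1$, let $\xi,\xi_i$ be independent positive random variables with
distribution function $\exp(-s^{-r})$. For scalars $a_i\geq0$, the variable
$\max_ia_i\xi_i$ has the law of $\norm{a}_r\xi$. Hence
$\E[\xi_ix_i]_\infty=(\E\xi)[x_i]_r$ by the functional calculus, and
\eqref{eqMax} gives
\[
(\E\xi)\norm{[x_i]_r}
\leq M_0\,\E\Bigl(\sum\xi_i^p\norm{x_i}^p\Bigr)^{1/p}
\leq M_0(\E\xi^p)^{1/p}\Bigl(\sum\norm{x_i}^p\Bigr)^{1/p}.
\]
Here $\E\xi^p<\infty$ because $p<r$. The same argument applies in $X^*$, which
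has an upper $q'$-estimate, with $q'<r'$.
\end{proof}

Let $\pi_t(k):=e^{-t}t^k/k!$, so that $P_t(T)=\sum_{k\geq0}\pi_t(k)T^k$.

\begin{lemma}\label{lemPoisson}
The Poisson weights have the following properties.
\begin{enumerate}[(a)]
\item $\sum_{\abs{k-t}>h}\pi_t(k)\leq t/h^2$ for $t\geq0$ and $h>0$.
\item $\max_k\pi_t(k)\leq t^{-1/2}$ for $t\geq1$.
\item There are $c_0>0$ and $N_0$ such that, for $N\geq N_0$ and
$m=\lceil\sqrt N\rceil$, we have $2m\leq N$ and
$\sum_{N-2m<k\leq N-m}\pi_N(k)\geq c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Chebyshev's inequality, and (c) follows from the central limit
theorem. The maximum in (b) is attained at $k=\lfloor t\rfloor\geq t/2$, and
$\pi_t(k)\leq\pi_k(k)\leq(2\pi k)^{-1/2}$ by Stirling's formula.
\end{proof}

Finally, let $T$ be positive with $C_{SK}(T)\leq K$. Comparing with
$\bigl((1+\frac1N)I-T\bigr)^{-1}$ and with $P_N(T)$ gives
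\begin{equation}\label{eqCrude}
\Bigl\|\sum_{0\leq n<N}T^n\Bigr\|\leq eKN,
\qquad
\norm{T^N}\leq\frac K{\pi_N(N)}.
\end{equation}


\section{The proof of the upper bound}

In this section $T$ is positive, $C_{SK}(T)\leq K$, the numbers $r$ and $M$ are
given by Lemma \ref{lemGeometry}, and $C$ denotes absolute constants. For
$x\in X_+$ and a finite set $I\subset\N_0$, put
\[
F_I(x):=\bigl[(T^nx)_{n\in I}\bigr]_r,
\qquad
\Lambda(N):=N^{-1/p}\sup_{x\geq0,\ \norm x\leq1}\norm{F_{[0,N)}(x)}.
\]
All intervals are intervals of integers. Since
$F_I(x)\leq\sum_{n\in I}T^nx$, \eqref{eqCrude} yields
\begin{equation}\label{eqLambdaCrude}
\Lambda(N)\leq eKN^{1-1/p}.
\end{equation}

\subsection{The bootstrap argument}

We first compare a window of the orbit with its initial segment.

\begin{lemma}\label{lemWindow}
Let $t\geq0$, $h>\sqrt t$ and $m>2h$ be integers, and let $I=[t+h,t+m-h)$. Then
\[
\Bigl(1-\frac t{h^2}\Bigr)F_I(x)\leq P_t(T)F_{[0,m)}(x),
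\qquad x\in X_+.
\]
\end{lemma}

\begin{proof}
If $k\geq0$ and $\abs{k-t}\leq h$, then $I-k\subset[0,m)$. By Lemma
\ref{lemKrivine},
\[
F_I(x)\leq T^kF_{I-k}(x)\leq T^kF_{[0,m)}(x).
\]
Multiply by $\pi_t(k)$, sum over these $k$ and use Lemma \ref{lemPoisson}(a).
\end{proof}

The next lemma passes from $N$ to about $\sqrt N$. Asymptotically it loses only
the factor $KM$.

\begin{lemma}\label{lemBootstrap}
There is an absolute constant $N_*\geq e^{36}$ with the following property. For
every $N\geq N_*$ there is an integer $m\geq1$ such that, with $u=\log N$,
\[
\log m\leq\frac u2\bigl(1+u^{-1/2}\bigr)
\qquad\text{and}\qquad
\Lambda(N)\leq KM\bigl(1+u^{-1/2}\bigr)\Lambda(m).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lceil u\rceil$, $h=\lambda\lceil\sqrt N\rceil$, $m=\lambda h$ and
$L=m-2h$. Then $\log m=u/2+O(\log u)$, which gives the first inequality.

The interval $[0,N)$ is covered by $[0,m)$ and the windows
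$[lL+h,(l+1)L+h)$ with $0\leq l<N/L$. There are at most $N/L+2$ of these
intervals. Let $x\geq0$ with $\norm x\leq1$. By Lemma \ref{lemWindow} with
$t=lL<N$, and by \eqref{eqSK}, each of these intervals $I$ satisfies
\[
\norm{F_I(x)}\leq\frac{K}{1-\lambda^{-2}}\,m^{1/p}\Lambda(m).
\]
Now $F_{[0,N)}(x)\leq[(F_I(x))_I]_r$, so \eqref{eqConvex} gives
\[
\Lambda(N)\leq\frac{KM}{1-\lambda^{-2}}
\Bigl(\frac mL+\frac{2m}N\Bigr)^{1/p}\Lambda(m)
\leq\frac{KM}{1-\lambda^{-2}}
\Bigl(\frac\lambda{\lambda-2}+\frac{2m}N\Bigr)\Lambda(m).
\]
The factor multiplying $KM\Lambda(m)$ is $1+O(1/u)$, with an absolute implied
constant.
\end{proof}

\begin{prop}\label{propOrbit}
For all integers $N\geq1$ and $j\geq0$,
\begin{equation}\label{eqOrbitJ}
\Lambda(N)\leq CK(KM)^jN^{e2^{-j}}.
\end{equation}
In particular,
\begin{equation}\label{eqOrbitLog}
\Lambda(N)\leq CK\bigl(\log(N+2)\bigr)^{\mathbf 1_{\{p>1\}}\log_2(KM)}.
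\end{equation}
\end{prop}

\begin{proof}
Starting from $n_0=N$, apply Lemma \ref{lemBootstrap} repeatedly to obtain
$n_1,n_2,\ldots$ Stop at the first index $J$ such that $J=j$ or $n_J<N_*$. Let
$u_i=\log n_i$. For $i<J$ we have $u_i\geq36$ and $u_{i+1}\leq\frac23u_i$, so
\[
\sum_{i<J}u_i^{-1/2}\leq\frac16\sum_{l\geq0}\Bigl(\frac23\Bigr)^{l/2}<1.
\]
Therefore $\prod_{i<J}(1+u_i^{-1/2})\leq e$. It follows that
\[
\Lambda(N)\leq e(KM)^J\Lambda(n_J)
\qquad\text{and}\qquad
u_J\leq e2^{-J}u_0.
\]
By the stopping rule, $n_J\leq\max\{N_*,N^{e2^{-j}}\}$. Together with
\eqref{eqLambdaCrude} this proves \eqref{eqOrbitJ}.

For $p=1$, \eqref{eqOrbitLog} follows from \eqref{eqLambdaCrude}. For $p>1$,
take $j=\lfloor\log_2\log(N+2)\rfloor$. Then $N^{e2^{-j}}\leq e^{2e}$ and
$(KM)^j\leq(\log(N+2))^{\log_2(KM)}$.
\end{proof}

\subsection{Conclusion}

Define $\Lambda^*$ in the same way as $\Lambda$, with $(T^*,q',r')$ in place of
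$(T,p,r)$. By the second inequality in \eqref{eqConvex}, Proposition
\ref{propOrbit} holds for $\Lambda^*$, with $\mathbf 1_{\{q<\infty\}}$ in place
of $\mathbf 1_{\{p>1\}}$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
By \eqref{eqCrude} we may assume $N\geq N_0$. Let $m=\lceil\sqrt N\rceil$, take
unit vectors $x\in X_+$ and $y\in X^*_+$, and put
\[
F=\bigl[(T^ix)_{0\leq i<2m}\bigr]_r,
\qquad
F^*=\bigl[(T^{*j}y)_{0\leq j<m}\bigr]_{r'}.
\]
Let $N-2m<k\leq N-m$. For $0\leq j<m$, the integers $N-k-j$ are distinct and
lie in $[0,2m)$. Both parts of Lemma \ref{lemKrivine} then give
\[
m\langle T^Nx,y\rangle
=\sum_{0\leq j<m}\langle T^kT^{N-k-j}x,T^{*j}y\rangle
\leq\langle T^kF,F^*\rangle.
\]
Multiply by $\pi_N(k)$ and sum over these $k$. By Lemma \ref{lemPoisson}(c),
\[
c_0m\langle T^Nx,y\rangle\leq\langle P_N(T)F,F^*\rangle
\leq K(2m)^{1/p}m^{1/q'}\Lambda(2m)\Lambda^*(m).
\]
Since $\frac1p+\frac1{q'}-1=2\theta$ and $T^N$ is positive, we obtain
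\begin{equation}\label{eqPairing}
\norm{T^N}\leq CKN^\theta\Lambda(2m)\Lambda^*(m).
\end{equation}
As $2m\leq N$, \eqref{eqMain} follows from \eqref{eqOrbitLog} and its analogue
for $\Lambda^*$.
\end{proof}

Using \eqref{eqOrbitJ} in \eqref{eqPairing} instead, we get a bound which is
polynomial in $K$:
\begin{equation}\label{eqPolynomial}
\norm{T^N}\leq CK^3(KM)^{2j}N^{\theta+2e2^{-j}},
\qquad N\geq1,\quad j\geq0.
\end{equation}


\section{The proof of optimality}

\subsection{Two coupled weighted shifts}

Fix $1\leq p\leq q\leq\infty$ and $K>1$, and put $\gamma=\log_2K$. Let $S$ be
the shift on $\C^{N+1}$, given by $Se_n=e_{n+1}$ for $0\leq n<N$ and $Se_N=0$.
For $N\geq3$ put $\delta=1/\log N$. We call a lattice norm on
$\C^{N+1}\oplus\C^{N+1}$ \emph{admissible} if
\begin{enumerate}[({A}1)]
\item for nonzero $\xi$ and $\zeta$, the ratios $\norm{(\xi,0)}/\norm\xi_p$ and
$\norm{(0,\zeta)}/\norm\zeta_q$ lie between $(1+\delta)^{-1}$ and $1+\delta$;
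\item $\norm{S^k\oplus S^k}\leq1+\delta$ for all $k\geq0$.
\end{enumerate}
For instance, $\ell^p_{N+1}\oplus_u\ell^q_{N+1}$ is admissible for every
$u\in[1,\infty]$. We write
\[
Q_t(T):=P_t(T)-e^{-t}I=\sum_{k\geq1}\pi_t(k)T^k.
\]

\begin{prop}\label{propModel}
There are $c>0$ and $N_1$, depending only on $p$, $q$ and $K$, with the
following property. For each $N\geq N_1$ there is a positive matrix $T_N$ on
$\C^{N+1}\oplus\C^{N+1}$ such that, for every admissible norm,
\[
e^{-t}+\norm{Q_t(T_N)}\leq K\quad(t\geq0)
\qquad\text{and}\qquad
\norm{T_N^N}\geq cN^\theta(\log N)^{\nu\gamma}.
\]
In particular $C_{SK}(T_N)\leq K$.
\end{prop}

In the construction, $A$ is a large constant depending on $p$, $q$ and $K$, and
$N$ is large in terms of $A$, $p$, $q$ and $K$. Put
\[
H(s):=\gamma\log s+s^{-1/2},
\qquad
g(y):=H\bigl(\log(A+\min\{y,N^{1/4}\})\bigr),\quad y\geq0.
\]
The term $s^{-1/2}$ will provide the margin needed to reach the exact constant
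$K$. For $A$ large, $H$ is increasing and concave on $[\frac13\log A,\infty)$,
and $H'(s)\leq\gamma/s$. Thus $g$ is nondecreasing and concave. Let
$\sigma_1=\mathbf 1_{\{p>1\}}$ and $\sigma_2=\mathbf 1_{\{q<\infty\}}$, and
define
\[
w(n):=\exp\bigl(\sigma_1g(n)-\sigma_2g(N-n)\bigr),
\qquad
We_n:=\frac{w(n+1)}{w(n)}e_{n+1}\quad(0\leq n<N),
\]
with $We_N=0$. The entry $(n+k,n)$ of $W^k$ is $w(n+k)/w(n)$. With $n'=N-n-k$,
\begin{equation}\label{eqIncrements}
\log\frac{w(n+k)}{w(n)}
=\sigma_1\bigl(g(n+k)-g(n)\bigr)+\sigma_2\bigl(g(n'+k)-g(n')\bigr).
\end{equation}
By concavity this is at most $2(g(k)-g(0))\leq2k\gamma/(A\log A)$. Hence,
entrywise,
\begin{equation}\label{eqRho}
W^k\leq\rho^kS^k,
\qquad\text{where }\rho:=\exp\Bigl(\frac{2\gamma}{A\log A}\Bigr).
\end{equation}
We take $A$ so large that $\rho\leq1.05$ and $e^{A(\rho-1)}\leq\sqrt K$.

Write $\norm\cdot_{u\to v}$ for the operator norm from $\ell^u$ to $\ell^v$.
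Young's inequality and Lemma \ref{lemPoisson}(b) give
\begin{equation}\label{eqYoung}
\norm{P_t(S)}_{u\to v}\leq t^{-\theta(u,v)},
\qquad t\geq1,\quad 1\leq u\leq v\leq\infty.
\end{equation}

\begin{lemma}\label{lemDomination}
Let $t\geq A$ and $s=\log t$. Put $\beta_t=Ke^{-1/(3\sqrt s)}$ if
$t\leq N^{3/4}$, and $\beta_t=1$ otherwise. Then
$P_t(W)\leq\beta_tP_t(S)+R_t$ entrywise, where $R_t\geq0$ and
\[
\norm{R_t}_{u\to v}\leq s^{-1}t^{-\theta(u,v)},
\qquad p\leq u\leq v\leq q.
\]
\end{lemma}

\begin{proof}
Put $b=\sqrt t\,e^{-s^{1/4}}$. For $A$ large we have
$t^{1/3}\leq b\leq\sqrt t/2$. We divide the entries $(n+k,n)$ of $P_t(W)$ into
three groups.

\emph{First group: $k>2t$.} By \eqref{eqRho} these entries are dominated by
those of $R_t':=\sum_{k>2t}\pi_t(k)\rho^kS^k$, and
\[
\norm{R_t'}_{u\to v}\leq2^{-2t}e^{t(2\rho-1)}\leq e^{-t/4}.
\]

\emph{Second group: $k\leq2t$, and either $\sigma_1=1$ and $n<b$, or
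$\sigma_2=1$ and $n'<b$.} Since $A+2t\leq t^2$, the quantity
\eqref{eqIncrements} is at most $2(H(2s)-H(\log A))\leq2\gamma\log s$. These
entries are therefore dominated by those of
\[
R_t'':=s^{2\gamma}\bigl(\sigma_1P_t(S)\chi_1+\sigma_2\chi_2P_t(S)\bigr),
\]
where $\chi_1$ and $\chi_2$ are the projections onto the coordinates smaller
than $b$ and larger than $N-b$, respectively. Both have rank at most $2b$.
Factoring through $\ell^1$ and through $\ell^\infty$, and using
\eqref{eqYoung}, we get
\begin{align*}
\norm{P_t(S)\chi_1}_{u\to v}&\leq(2b)^{1/u'}t^{-1/(2v')}
\leq\bigl(2e^{-s^{1/4}}\bigr)^{1/p'}t^{-\theta(u,v)},\\
\norm{\chi_2P_t(S)}_{u\to v}&\leq(2b)^{1/v}t^{-1/(2u)}
\leq\bigl(2e^{-s^{1/4}}\bigr)^{1/q}t^{-\theta(u,v)}.
\end{align*}
Now $1/p'>0$ if $\sigma_1=1$, and $1/q>0$ if $\sigma_2=1$. So
$R_t:=R_t'+R_t''$ satisfies the stated bound when $A$ is large.

\emph{Third group: the remaining entries.} Here $k\leq2t$, and each increment
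of $g$ which is present in \eqref{eqIncrements} starts at a point of
$[b,\infty)$. If $t>N^{3/4}$, then $b\geq N^{1/4}$ and \eqref{eqIncrements}
vanishes. If $t\leq N^{3/4}$, then $n+n'\geq N-2N^{3/4}\geq2N^{1/4}$, so one of
the two increments vanishes. By concavity, \eqref{eqIncrements} is then at most
\begin{align*}
g(b+2t)-g(b)&\leq H(s+\log4)-H\Bigl(\frac s2-s^{1/4}\Bigr)\\
&=\log K-\frac{\sqrt2-1}{\sqrt s}+O(s^{-3/4})
\leq\log K-\frac1{3\sqrt s}.
\end{align*}
In both cases the entry is dominated by that of $\beta_tP_t(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propModel}]
Let $\eta=(K-1)/32$ and $\eps=\eta N^{\theta-1}$, and define
\[
T_N:=\begin{pmatrix}W&0\\ \eps W&W\end{pmatrix},
\qquad\text{so that}\qquad
T_N^k=\begin{pmatrix}W^k&0\\ k\eps W^k&W^k\end{pmatrix}.
\]
We may assume $(1+\delta)^2\leq2$. Testing on $(e_0,0)$ gives
\[
\norm{T_N^N}\geq\frac{\eps N}2\,\frac{w(N)}{w(0)}
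=\frac\eta2N^\theta e^{\nu(g(N)-g(0))}
\geq cN^\theta(\log N)^{\nu\gamma}.
\]

The matrix $Q_t(T_N)$ has diagonal blocks $Q_t(W)$, and its lower left block is
\[
\eps\sum_{k\geq1}k\pi_t(k)W^k=\eps t\,WP_t(W).
\]
Let $\omega_t$ be the norm of this block from $\ell^p$ to $\ell^q$. By (A1), a
single block contributes to the operator norm at most twice its norm between
the corresponding spaces $\ell^p$ or $\ell^q$.

For $t\leq A$, \eqref{eqRho} and (A2) give
\[
e^{-t}+\norm{Q_t(T_N)}\leq(1+\delta)e^{t(\rho-1)}+2\omega_t
\leq(1+\delta+4\eps A)\sqrt K.
\]
This is at most $K$ for $N$ large, because $\delta$ and $\eps$ tend to $0$.

Let $t\geq A$ and $s=\log t$. By Lemma \ref{lemDomination}, (A2),
\eqref{eqYoung} and $e^{-t}\leq1/s$,
\begin{equation}\label{eqTotal}
e^{-t}+\norm{Q_t(T_N)}\leq(1+\delta)\beta_t+\frac5s+2\omega_t,
\qquad
\omega_t\leq2\eta(\beta_t+1)\Bigl(\frac tN\Bigr)^{1-\theta}.
\end{equation}
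If $t\leq N^{3/4}$, then $\delta\leq1/s$ and, for $N$ large,
$2\omega_t\leq4\eta(K+1)N^{-1/8}\leq1/s$. The first bound in \eqref{eqTotal} is
then at most
\[
Ke^{-1/(3\sqrt s)}+\frac{K+6}s,
\]
which is at most $K$ when $A$ is large.

If $N^{3/4}<t\leq2N$, then $\omega_t\leq8\eta$ by \eqref{eqTotal}. If $t>2N$, we
use that $W^k=0$ for $k>N$ and that
$\sum_{k\leq N}\pi_t(k)\leq2^Ne^{-t/2}$. This gives
$\omega_t\leq\eps N(2\rho/e)^N\leq8\eta$ for $N$ large. So for all $t>N^{3/4}$
the first bound in \eqref{eqTotal} is at most $1+8/\log N+16\eta$, which is at
most $K$ for $N$ large.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmSharp}]
\emph{Case 1: $M=1<K$.} Let $X=\ell^u(\ell^v)$ with $\{u,v\}=\{p,q\}$. By
Minkowski's inequality, $X$ is $p$-convex and $q$-concave with constant $1$.
For each $N\geq N_1$, choose $N+1$ coordinates in one fibre $\ell^v$, and one
coordinate in each of $N+1$ other fibres. Use different fibres for different
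values of $N$. These coordinates span a copy of
$\ell^p_{N+1}\oplus_u\ell^q_{N+1}$. Let $T$ act as $T_N$ on this copy, and as
$0$ on the unused coordinates. Then $T$ is bounded, since $\norm{T_N}\leq eK$,
and
\[
\norm{P_t(T)}\leq e^{-t}+\sup_N\norm{Q_t(T_N)}\leq K.
\]
Moreover $\norm{T^N}\geq\norm{T_N^N}$ for $N\geq N_1$. No power of $T$ vanishes,
so the remaining values of $N$ are covered by decreasing $c$.

\emph{Case 2: $M>1$.} Take $X$ and $T$ from Case 1, with $KM$ in place of $K$,
and put
\[
\norm x':=\max\Bigl\{\norm x,\ K^{-1}\sup_{t\geq0}\bigl\|P_t(T)\abs x\bigr\|\Bigr\}.
\]
This is a lattice norm with $\norm x\leq\norm x'\leq M\norm x$. It is therefore
$p$-convex and $q$-concave with constant $M$, and the norms of the powers of
$T$ change by a factor at most $M$. By the semigroup law,
$\norm{P_s(T)x}'\leq\sup_t\|P_t(T)\abs x\|\leq K\norm x'$ for all $s\geq0$.

\emph{Case 3: $K=M=1$.} If $p=q$, take the identity on $\ell^p$. Otherwise let
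$\sigma=2\theta\in(0,1]$ and let $B$ be the backward shift on sequences indexed
by $\N_0$. Let $Y$ be the Banach lattice of sequences with
\[
\norm y_Y:=\sup_{t\geq0}\sum_{n\geq0}\pi_t(n)\abs{y_n}<\infty.
\]
Since $\pi_t*\pi_s=\pi_{t+s}$, each $P_s(B)$ is a contraction on $Y$, and
$B\leq eP_1(B)$ is bounded. Also $\norm{e_n}_Y=\pi_n(n)$. If $\sigma=1$, take
$X=Y$. If $\sigma<1$, put $r=(1-\sigma)q\in[1,\infty]$ and let $X$ be the
Calder\'on product $Y^\sigma(\ell^r)^{1-\sigma}$; see \cite{Calderon}. Thus
$\norm x_X$ is the infimum of the $\lambda$ such that
$\abs x\leq\lambda y^\sigma z^{1-\sigma}$, with $y$ and $z$ positive and in the
unit balls of $Y$ and $\ell^r$. By H\"older's inequality, each $P_s(B)$ is a
contraction on $X$. In both cases $\norm{e_n}_X=\pi_n(n)^\sigma$, so
\[
C_{SK}(B)=1
\qquad\text{and}\qquad
\norm{B^N}\geq\pi_N(N)^{-\sigma}\geq N^\theta.
\]

It remains to check convexity and concavity when $\sigma<1$. Suppose that
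$\abs{x_i}\leq\lambda_iy_i^\sigma z_i^{1-\sigma}$, with $y_i,z_i$ as above and
$\sum\lambda_i^p=1$. Since $\frac1p=\sigma+\frac{1-\sigma}r$, H\"older's
inequality gives
\[
[\abs{x_i}]_p\leq\Bigl(\sum\lambda_i^py_i\Bigr)^\sigma
\bigl[\lambda_i^{p/r}z_i\bigr]_r^{1-\sigma},
\]
and the right-hand side has norm at most $1$. So $X$ is $p$-convex with
constant $1$. Concavity is trivial if $q=\infty$. If $q<\infty$, suppose that
$f:=[\abs{x_i}]_q\leq y^\sigma z^{1-\sigma}$, and put
$z_i=z(\abs{x_i}/f)^{1/(1-\sigma)}$, with $0/0=0$. Then
$\abs{x_i}\leq y^\sigma z_i^{1-\sigma}$ and $\sum z_i^r\leq z^r$. Hence
$\sum\norm{x_i}^q\leq\sum\norm{z_i}_r^r\leq1$.
\end{proof}


\section{The exponent of a given lattice}

In this section $X$ is infinite-dimensional, $p=p_X$ and $q=q_X$. We transfer
the matrices $T_N$ to $X$ by means of Krivine's theorem \cite{Krivine}. A proof
covering both indices is given in \cite{Schep}.

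\begin{thm}[Krivine]\label{thmKrivine}
Let $u\in\{p_X,q_X\}$, $n\geq1$ and $\eps>0$. There are pairwise disjoint
$x_1,\ldots,x_n\in X_+$ such that
$\norm a_u\leq\norm{\sum a_ix_i}\leq(1+\eps)\norm a_u$ for all $a\in\C^n$.
\end{thm}

\subsection{Placing the model in the lattice}

The copies of $\ell^p_n$ and $\ell^q_n$ given by this theorem may overlap. The
following lemma separates them.

\begin{lemma}\label{lemSeparation}
Let $y_1,\ldots,y_n\in X_+$ be pairwise disjoint, let $\Phi\subset X_+^*$ be
finite and let $\eps>0$. There is $L$ with the following property. For every
pairwise disjoint family $(x_{l,i})_{l\leq L,\,i\leq n}$ in $X_+$, there are
$l\leq L$ and pairwise disjoint vectors $x_1',\ldots,x_n',y_1',\ldots,y_n'$
such that, for all $i\leq n$ and $\phi\in\Phi$,
\[
0\leq x_i'\leq x_{l,i},\qquad0\leq y_i'\leq y_i,\qquad
\norm{x_{l,i}-x_i'}\leq\eps,\qquad\langle y_i-y_i',\phi\rangle\leq\eps.
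\]
\end{lemma}

\begin{proof}
Let $y=\sum y_i$ and $\phi_0=\sum_{\phi\in\Phi}\phi$. Choose
$L>\langle y,\phi_0\rangle/\eps$ and $\tau>0$ with $\tau\norm y\leq\eps$. Put
$v_l=\tau^{-1}\sum_ix_{l,i}$. The vectors $y\wedge v_l$ are pairwise disjoint,
so their sum is at most $y$. Hence $\langle y\wedge v_l,\phi_0\rangle\leq\eps$
for some $l$. Set
\[
x_i'=(x_{l,i}-\tau y)^+,\qquad y_i'=(y_i-v_l)^+.
\]
Then $x_{l,i}-x_i'\leq\tau y$ and $y_i-y_i'\leq y\wedge v_l$. Finally,
$x_i'\leq\tau(v_l-y)^+$ and $y_j'\leq(y-v_l)^+$, so $x_i'$ and $y_j'$ are
disjoint for all $i$ and $j$.
\end{proof}

The next proof uses the Ramsey argument of Brunel and Sucheston \cite{BS}.

\begin{lemma}\label{lemSublattice}
For every $N\geq3$, $X$ has a sublattice which is lattice isometric to
$\C^{N+1}\oplus\C^{N+1}$ with an admissible norm.
\end{lemma}

\begin{proof}
The lattice norms satisfying (A1) form a compact set for uniform convergence on
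bounded sets. We can thus divide them into finitely many classes, so that two
norms in the same class differ by a factor at most $1+\delta$. By Ramsey's
theorem, there is $n$ such that every colouring of the $(N+1)$-element subsets
of $\{1,\ldots,n\}$ by these classes has a homogeneous set with $2N+1$
elements.

Let $\eps>0$, and take $y_1,\ldots,y_n$ from Theorem \ref{thmKrivine} with
$u=q$. Choose a finite set $\Phi$ of positive functionals of norm one such that
$\max_{\phi\in\Phi}\langle y,\phi\rangle\geq(1-\eps)\norm y$ for all positive
$y$ in their span. Apply Lemma \ref{lemSeparation} to $nL$ vectors given by
Theorem \ref{thmKrivine} with $u=p$. The resulting disjoint vectors satisfy
\begin{align*}
(1-n\eps)\norm a_p&\leq\Bigl\|\sum a_ix_i'\Bigr\|\leq(1+\eps)\norm a_p,\\
(1-\eps-n\eps)\norm a_q&\leq\Bigl\|\sum a_iy_i'\Bigr\|\leq(1+\eps)\norm a_q.
\end{align*}
So, for $\eps$ small, each set $I=\{i_0<\cdots<i_N\}$ defines a norm
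\[
\norm{(\xi,\zeta)}_I:=\Bigl\|\sum_{j=0}^N(\xi_jx_{i_j}'+\zeta_jy_{i_j}')\Bigr\|
\]
satisfying (A1). Colour $I$ by the class of this norm. Let
$\{i_0<\cdots<i_{2N}\}$ be homogeneous, and put $I_k=\{i_k,\ldots,i_{k+N}\}$.
For $0\leq k\leq N$,
\[
\norm{(S^k\xi,S^k\zeta)}_{I_0}\leq\norm{(\xi,\zeta)}_{I_k}
\leq(1+\delta)\norm{(\xi,\zeta)}_{I_0}.
\]
Since $S^k=0$ for $k>N$, the norm $\norm\cdot_{I_0}$ is admissible.
\end{proof}

To obtain operators on $X$ itself we need complemented copies.

\begin{lemma}\label{lemComplemented}
Assume that $X$ has an upper $p_0$-estimate and a lower $q_0$-estimate, and put
$\Delta=\frac1{p_0}-\frac1p+\frac1q-\frac1{q_0}\geq0$. There is $D_0\geq1$ with
the following property. For every $n\geq1$ and $Z=\ell^p_n\oplus_1\ell^q_n$,
there are positive operators $E:Z\to X$ and $\Pi:X\to Z$ such that
\[
\Pi E=I_Z\qquad\text{and}\qquad\norm E\norm\Pi\leq D_0n^\Delta.
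\]
\end{lemma}

\begin{proof}
We start with two standard constructions. First, let
$\phi_1,\ldots,\phi_m\in X_+^*$ be pairwise disjoint, with norms at least $1$.
Then there are pairwise disjoint $x_i\in X_+$ with $\norm{x_i}\leq1$ and
$\langle x_i,\phi_i\rangle\geq\frac12$. Indeed, take $z_i\geq0$ in the unit ball
with $\langle z_i,\phi_i\rangle\geq\frac34$. By the Riesz--Kantorovich formula
there is $0\leq z_i'\leq z_i$ with
\[
\langle z_i-z_i',\phi_i\rangle+\sum_{j\neq i}\langle z_i',\phi_j\rangle\leq\frac1{4m},
\]
and we take $x_i=(z_i'-\sum_{j\neq i}z_j')^+$.

Second, for $z\in X_+$ and $\phi\in X_+^*$, the formula
$\langle f,\phi^z\rangle:=\sup_k\langle f\wedge kz,\phi\rangle$, $f\geq0$,
defines a linear functional with $0\leq\phi^z\leq\phi$. It agrees with $\phi$
at $z$ and vanishes on the vectors disjoint from $z$. If $z$ and $z'$ are
disjoint, then so are $\phi^z$ and $\psi^{z'}$ for any $\psi\in X^*_+$. To see
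this, split $f\geq0$ as $(f-f\wedge kz)+f\wedge kz$ and let $k\to\infty$.

Now take $y_1,\ldots,y_n$ from Theorem \ref{thmKrivine} with $u=q$ and
$\eps=1$. Choose $\psi_i\in X_+^*$ of norm one with
$\langle y_i,\psi_i\rangle\geq1$. Let $L$ be given by Lemma
\ref{lemSeparation} for $\Phi=\{\psi_1,\ldots,\psi_n\}$ and $\eps=\frac18$.
Since $q_{X^*}=p'$, Theorem \ref{thmKrivine} applied to $X^*$ gives pairwise
disjoint $\phi_{l,i}\in X^*_+$, for $l\leq L$ and $i\leq n$, with
\[
\norm a_{p'}\leq\Bigl\|\sum a_{l,i}\phi_{l,i}\Bigr\|\leq2\norm a_{p'}.
\]
Let $x_{l,i}$ be the vectors associated with them by the first construction.
Lemma \ref{lemSeparation} provides $l$ and pairwise disjoint $x_i',y_i'$ with
$\langle x_i',\phi_{l,i}\rangle\geq\frac14$ and
$\langle y_i',\psi_i\rangle\geq\frac14$. Put
$\widetilde\phi_i=(\phi_{l,i})^{x_i'}$ and
$\widetilde\psi_i=(\psi_i)^{y_i'}$, and define
\[
E(\xi,\zeta)=\sum_i(\xi_ix_i'+\zeta_iy_i'),
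\qquad
\Pi f=\left(
\Bigl(\frac{\langle f,\widetilde\phi_i\rangle}{\langle x_i',\widetilde\phi_i\rangle}\Bigr)_i,
\Bigl(\frac{\langle f,\widetilde\psi_i\rangle}{\langle y_i',\widetilde\psi_i\rangle}\Bigr)_i
\right).
\]
Then $\Pi E=I_Z$. Let $M_0$ be a constant for the upper $p_0$-estimate of $X$
and the upper $q_0'$-estimate of $X^*$. The $x_i'$ are disjoint vectors of norm
at most $1$, and so are the $\widetilde\psi_i$. Therefore
\begin{align*}
\Bigl\|\sum a_ix_i'\Bigr\|&\leq M_0n^{\frac1{p_0}-\frac1p}\norm a_p,
&\Bigl\|\sum a_iy_i'\Bigr\|&\leq2\norm a_q,\\
\Bigl\|\sum a_i\widetilde\phi_i\Bigr\|&\leq2\norm a_{p'},
&\Bigl\|\sum a_i\widetilde\psi_i\Bigr\|&\leq M_0n^{\frac1q-\frac1{q_0}}\norm a_{q'}.
\end{align*}
The first line bounds $\norm E$, and the second bounds $\norm\Pi$ by duality.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmIndices}]
Let $p_0\leq p$ and $q_0\geq q$ be such that $X$ has an upper $p_0$-estimate and
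a lower $q_0$-estimate, and let $\Delta$ be as in Lemma \ref{lemComplemented}.
We can make $\Delta$ arbitrarily small, and in (iii) we take $\Delta=0$. Note
that $\theta(p_0,q_0)=\theta+\Delta/2$.

By \eqref{eqPolynomial} with $j$ large, every $\alpha>\theta$ has the property
in (i). Upper and lower estimates pass to sublattices with the same constants,
so Theorem \ref{thmMain} gives the upper bound in (ii). It also gives the upper
bound in (iii), for any $D\geq M$. The lower bound in (ii) follows from Lemma
\ref{lemSublattice} and Proposition \ref{propModel}.

For the other lower bounds, let $K_0>1$ and let $T_N$ be given by Proposition
\ref{propModel} with $K_0$ in place of $K$. Take $E$ and $\Pi$ from Lemma
\ref{lemComplemented} with $n=N+1$, and set $T=ET_N\Pi$. This is a positive
operator on $X$, and
\[
P_t(T)=e^{-t}I+EQ_t(T_N)\Pi,\qquad T_N^N=\Pi T^NE.
\]
Consequently, for $N$ large,
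\begin{equation}\label{eqTransfer}
C_{SK}(T)\leq K_0D_0(N+1)^\Delta,
\qquad
\norm{T^N}\geq\frac{cN^\theta(\log N)^{\nu\log_2K_0}}{D_0(N+1)^\Delta}.
\end{equation}
Suppose that the inequality in (i) holds with exponents $\alpha$ and $d$. Taking
$K_0=2$ and letting $N\to\infty$ in \eqref{eqTransfer}, we get
$\theta\leq\alpha+(d+1)\Delta$. Letting $\Delta\to0$ completes the proof of
(i). For (iii), take $D=\max\{D_0,M\}$ and $K_0=K/D$ in \eqref{eqTransfer}.
Small values of $N$ are covered by $G_X(N,K)\geq1$.
\end{proof}


\section{Remarks}\label{secRemarks}

\begin{remark}[Mixed-norm and Lorentz spaces]
Let $1<u,v<\infty$ and let $X=L^u(L^v)$, with both factors
infinite-dimensional. Then $X$ contains an isometric lattice copy of
$\ell^u(\ell^v)$ which is the range of a positive contractive projection. The
operator in Case 1 of the proof of Theorem \ref{thmSharp} satisfies
$e^{-t}+\norm{Q_t(T)}\leq K$, so it transfers to $X$ as in the last proof.
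Together with Theorem \ref{thmMain}, this gives, for every $K>1$,
\[
G_X(N,K)\asymp N^{\frac12\abs{\frac1u-\frac1v}}\bigl(\log(N+2)\bigr)^{2\log_2K},
\]
and a single operator attains this rate for all $N$.

The Lorentz space $L^{u,v}(0,1)$, with one of its usual equivalent norms, has
indices $\min\{u,v\}$ and $\max\{u,v\}$, and it satisfies the corresponding
upper and lower estimates; see \cite{KM}. Theorem \ref{thmIndices}(iii)
therefore gives the same polynomial exponent, with logarithmic exponent
$2\log_2K+O(1)$ for large $K$.
\end{remark}

\begin{remark}[A converse to Arnold's theorem]
Let $X$ be as in Theorem \ref{thmIndices}(iii). Then $G_X(N,K)$ is bounded by a
power of $\log N$ for every $K$ if and only if $p_X=q_X$. This in turn holds if
and only if $X$ is lattice isomorphic to an $L^p$-space or to an AM-space. So,
among such lattices, the spaces treated in \cite{Arnold} and \cite{ArnoldCuny}
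are, up to isomorphism, the only ones with logarithmic growth.
\end{remark}

\begin{remark}
When an index of $X$ is not attained, our lower bound for a fixed $K$ is proved
on sublattices of $X$. On $X$ itself, \eqref{eqTransfer} gives operators whose
strong Kreiss constants are $N^{o(1)}$. We do not know whether
$G_X(N,K)=N^{\theta+o(1)}$ for some fixed $K$ in every such lattice.
\end{remark}


\end{document}
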